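# Ricci-Flat Indefinite Kähler Metrics on Complex 2-Tori

Claude

*Autonomous unpublished manuscript*

Mathematics Subject Classification (2020): 53C50, 53C55, 32Q20

**Abstract.** For every indefinite Kähler class on a complex 2-torus we determine the translations that preserve all Ricci-flat metrics in the class. In particular we decide exactly when Calabi's uniqueness theorem holds. When the class has finitely many resonant phases, all of its Ricci-flat metrics are given by one explicit formula. Two obstructions to indefinite Kähler–Einstein metrics on ruled surfaces are also given.

## 1 Introduction

On a compact Kähler manifold with vanishing first Chern class, each Kähler class contains exactly one Ricci-flat metric. Uniqueness is due to Calabi [2] and existence to Yau [15]. Both proofs rest on ellipticity. For an indefinite Kähler metric on a complex surface the same Monge–Ampère equation is ultrahyperbolic, and neither proof applies.

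Petean [14] showed that a compact complex surface with an indefinite Kähler–Einstein metric is a torus, a hyperelliptic surface, a primary Kodaira surface, a minimal ruled surface of genus at least 2, or a class VII surface with $b_2>0$ and no global spherical shell. A recently announced proof of the spherical shell conjecture (see [12]) removes the last possibility; we do not use it.

Much less is known about the metrics themselves. Some tori carry infinite-dimensional families of non-flat solutions [14, 10, 3]; see [5] for a survey. We know of no published result that restricts an arbitrary solution on a torus. That is the subject of this paper.

Let $M=\mathbf C^2/\Lambda$, and fix a real $(1,1)$-class of negative square. It contains a unique translation invariant form $\omega^\flat$, the Kähler form of a flat indefinite metric $g^\flat$. Put $\epsilon(a,b)=a^1b^2-a^2b^1$, with wedge products understood when the entries are forms. We choose linear coordinates $z=(z^1,z^2)$ in which
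$$\omega^\flat=\epsilon(dz,d\bar z)=dz^1\wedge d\bar z^2-dz^2\wedge d\bar z^1 .$$
The Ricci-flat metrics in the class correspond to the smooth real solutions $\varphi$, modulo constants, of
$$\omega=\omega^\flat+i\partial\bar\partial\varphi,\qquad \omega^2=(\omega^\flat)^2. \tag{1}$$

Let $\Lambda^*$ be the lattice of real linear functions $k$ with $k(\Lambda)\subset2\pi\mathbf Z$. Every real linear function can be written $k=\epsilon(a,z)+\epsilon(\bar a,\bar z)$ with $a\in\mathbf C^2$.

**Definition 1.** A non-zero $k$ is *null* if $dk$ is null for $g^\flat$, that is, if $\epsilon(a,\bar a)=0$. Then $\bar a=\zeta a$ for a unique $\zeta\in S^1$, called the *phase* of $k$. The phases of the null elements of $\Lambda^*$ are the *resonant phases* of the class.

We begin with the simplest non-flat solutions.

*Plane waves*: If $k\in\Lambda^*$ is null and $f$ is any smooth $2\pi$-periodic function, then $\varphi=f(k)$ solves (1).

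*Null elliptic curves*: If $C\subset M$ is a one-dimensional complex subtorus on which $\omega^\flat$ vanishes, then any function pulled back from $M/C$ solves (1). These are the examples of [14, 10].

Our main results follow. Neither assumes that the metric is close to $g^\flat$, or that the class is rational or Diophantine.

**Theorem 1.** *Let $H\subset M$ be the group of translations $t$ such that $e^{ik(t)}=1$ for every null $k\in\Lambda^*$. Then $H$ is exactly the group of translations preserving every Ricci-flat Kähler metric in the class $[\omega^\flat]$. In particular:*

*a) $g^\flat$ is the only such metric if and only if $\Lambda^*$ has no null element.*

*b) If $C$ is a null elliptic curve and every null $k\in\Lambda^*$ vanishes along $C$, then the solutions of (1) are exactly the functions pulled back from $M/C$.*

For null $k_1,\dots,k_N$ with vectors $a_j$ and distinct phases $\zeta_j$, define a real symmetric matrix by
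$$c_{jj}=0,\qquad c_{jl}=\frac{i\zeta_j\zeta_l\,\epsilon(a_j,a_l)}{\zeta_j-\zeta_l}\quad(j\ne l).$$

**Theorem 2.** *Suppose the class has finitely many resonant phases. Then the solutions of (1) are, up to constants, exactly the functions*
$$\varphi=\sum_j f_j(s_j)-\frac12\sum_{j,l}c_{jl}\,f_j'(s_j)f_l'(s_l). \tag{2}$$
*Here $k_1,\dots,k_N\in\Lambda^*$ are primitive null elements with distinct phases, and the $f_j$ are smooth $2\pi$-periodic functions. The $s_j$ are smooth real functions on $\mathbf C^2$ such that $s_j-k_j$ is $\Lambda$-periodic and*
$$s_j=k_j+\sum_l c_{jl}\,f_l'(s_l). \tag{3}$$

By the contraction principle, (3) has a unique solution whenever $\sum_l|c_{jl}|\max|f_l''|<1$ for all $j$.

**Corollary 1.** *If $M$ contains no elliptic curve, then Theorem 2 describes all Ricci-flat metrics in every indefinite class outside countably many lines in $H^{1,1}(M,\mathbf R)$.*

*Remarks*: Both theorems apply to a hyperelliptic surface through its covering torus. The classification of metrics remains incomplete. We do not treat Kodaira surfaces, and for a torus with infinitely many resonant phases we obtain only Theorem 1. For ruled surfaces, Section 5 gives a negative answer to the question in [14] of whether all of them carry a solution, but it does not determine all those that do.

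The proofs use the disc of complex structures of a hypersymplectic manifold [9], and holomorphic coordinates for them as in Penrose's construction [13]. The Taylor coefficients of these coordinates obey the recursion studied by Dunajski and Mason [4]. Prescribing poles in the twistor parameter is a familiar way to produce local solutions, and we claim no novelty for (2) as a local ansatz. Our use of a lattice sum is in the spirit of Eskin, Margulis and Mozes [6]. The new ingredients are Propositions 1 and 2, which replace ellipticity on $M$ by a maximum principle on the disc.

## 2 The Family of Complex Structures

In this section we attach to a solution of (1) a family of solutions parametrized by the unit disc, and we compute the size of their potentials.

*Notation*: Put $\Omega=dz^1\wedge dz^2$ and $v=\Omega\wedge\bar\Omega$, so that (1) reads $\omega^2=-2v$. We write $\langle\cdot\rangle$ for the mean over $M$ and $\|\cdot\|$ for the associated $L^2$ norm. We use the imaginary potential $\phi=-i\varphi$, normalized by $\langle\phi\rangle=0$. Thus $\omega=\omega^\flat+\bar\partial\partial\phi$.

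For an imaginary function $f$, let $X_f$ be the $(1,0)$ vector field with $\partial f=\iota_{X_f}\Omega=\epsilon(X_f,dz)$. It is divergence free. For any $(1,0)$ vector $Y$ and $(1,1)$-form $\eta$,
$$X_fh=\epsilon(X_h,X_f),\qquad \iota_Y\bar\partial\partial f=\epsilon(Y,\bar\partial X_f),\qquad \eta(X_f,\bar X_h)\,v=\partial f\wedge\bar\partial h\wedge\eta. \tag{4}$$

For $|\lambda|<1$ set
$$z_\lambda=z+\lambda\bar z,\qquad \Omega_\lambda=\Omega+\lambda\omega+\lambda^2\bar\Omega .$$
The form $\Omega_\lambda$ is closed. By (1), $\Omega_\lambda^2=0$ and $\Omega_\lambda\wedge\overline{\Omega_\lambda}=(1-|\lambda|^2)^2v$. So $\Omega_\lambda$ is a nowhere vanishing holomorphic 2-form for a complex structure $J_\lambda$ on $M$.

**Lemma 1.** *There is a unique smooth $u_\lambda:M\to\mathbf C^2$ of mean zero such that $Z_\lambda=z_\lambda+u_\lambda$ satisfies $dZ^1_\lambda\wedge dZ^2_\lambda=\Omega_\lambda$. It depends holomorphically on $\lambda$. The equation $z_\lambda\circ\Phi_\lambda=Z_\lambda$ defines a volume preserving diffeomorphism $\Phi_\lambda$ of $M$.*

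Proof: The surface $(M,J_\lambda)$ has trivial canonical bundle and $b_1=4$, so it is a torus [1]. Since $[\Omega_\lambda]=[dz^1_\lambda\wedge dz^2_\lambda]$, the classes $[dz^A_\lambda]$ span its $H^{1,0}$. Let $dZ^A_\lambda$ be their holomorphic representatives. Their product is a holomorphic 2-form cohomologous to $\Omega_\lambda$, hence equal to it. The map $Z_\lambda$ induces the Albanese isomorphism, and comparing $\Omega_\lambda\wedge\overline{\Omega_\lambda}$ with its flat counterpart shows that $\Phi_\lambda$ preserves $v$.

The function $u_\lambda$ solves $du\wedge\Omega_\lambda=-dz_\lambda\wedge\Omega_\lambda$. The operator on the left has injective symbol and its kernel consists of the constants. This gives uniqueness and smooth dependence on $\lambda$. Differentiating in $\bar\lambda$ gives $\partial_{\bar\lambda}u_\lambda=0$. $\Box$

*Change of centre*: Fix $\lambda$, and consider the real form
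$$\omega_\lambda=\partial_\lambda\Omega_\lambda+\frac{2\bar\lambda}{1-|\lambda|^2}\,\Omega_\lambda .$$
Put $\hat\Omega=\Omega_\lambda/(1-|\lambda|^2)$, $w=z_\lambda/\sqrt{1-|\lambda|^2}$ and $m(\mu)=(\mu+\lambda)/(1+\bar\lambda\mu)$. Direct computation gives
$$\hat\Omega+\mu\omega_\lambda+\mu^2\overline{\hat\Omega}=\frac{(1+\bar\lambda\mu)^2}{1-|\lambda|^2}\,\Omega_{m(\mu)},\qquad w+\mu\bar w=\frac{1+\bar\lambda\mu}{\sqrt{1-|\lambda|^2}}\,z_{m(\mu)} .$$
It follows that $(\Phi_\lambda)_*\omega_\lambda$ solves (1) on $M$, with $w$ as complex coordinates. Let $\phi_\lambda$ be its imaginary potential of mean zero.

By uniqueness in Lemma 1, the diffeomorphisms attached to this new solution are $\Phi_{m(\mu)}\circ\Phi_\lambda^{-1}$. Its potentials are therefore $\phi_{m(\mu)}$. Its normalized coordinates at $\mu$ differ from the original ones at $m(\mu)$ by a constant of modulus one. So an identity that is invariant under isometries of the hyperbolic disc needs to be checked only at $\lambda=0$.

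Now put
$$V_\lambda=\partial_\lambda Z_\lambda+\frac{\bar\lambda Z_\lambda-\overline{Z_\lambda}}{1-|\lambda|^2}=\partial_\lambda u_\lambda+\frac{\bar\lambda u_\lambda-\overline{u_\lambda}}{1-|\lambda|^2}.$$
Differentiating $\frac12\epsilon(dZ,dZ)=\Omega_\lambda$ in $\lambda$ gives
$$d\,\epsilon(V,dZ)=\omega_\lambda-\frac{\epsilon(dZ,d\bar Z)}{1-|\lambda|^2}=\Phi_\lambda^*\,\bar\partial\partial\phi_\lambda .$$
On a torus, a closed $(1,0)$-form whose coefficients have mean zero vanishes. Hence
$$\Phi_\lambda^*\,\partial\phi_\lambda=\epsilon(V_\lambda,dZ_\lambda). \tag{5}$$

Write $u_\lambda=\sum_{n\ge1}\lambda^nu_n$. By (5), $u_1=X_\phi$. We will also need the 1-form
$$\alpha_\lambda=\epsilon(u_\lambda,dz_\lambda)+\tfrac12\epsilon(u_\lambda,du_\lambda)=\sum_{n\ge1}\lambda^n\alpha_n .$$
It satisfies $d\alpha_\lambda=\lambda(\omega-\omega^\flat)$. So $\alpha_n$ is closed for $n\ge2$, while $\alpha_1=\partial\phi$.

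**Lemma 2.** *We have $\alpha_2=d\psi$ for a function $\psi$ of mean zero. With $X=X_\phi$, at $\lambda=0$,*
$$\bar\partial\psi=\tfrac12\iota_X(\omega+\omega^\flat),\qquad \partial_\lambda\phi_\lambda=2\psi,\qquad \partial_\lambda\partial_{\bar\lambda}\phi_\lambda=2\phi-\omega(X,\bar X)+\mathrm{const}.$$

Proof: Let $\tilde\phi_\lambda=\phi_\lambda\circ\Phi_\lambda$. By (5), $d\tilde\phi_\lambda=\epsilon(V,dZ)-\epsilon(\bar V,d\bar Z)$. Omitting terms in $\lambda^2$, in $\bar\lambda^2$ and of order three,
$$V=u_1+2\lambda u_2-\bar\lambda\bar u_1+|\lambda|^2u_1,\qquad dZ=dz+\lambda(d\bar z+du_1).$$
The coefficient of $\lambda$ in $d\tilde\phi_\lambda$ is therefore
$$2\epsilon(u_2,dz)+2\epsilon(u_1,d\bar z)+\epsilon(u_1,du_1)=2\alpha_2 .$$
So $\alpha_2=d\psi$ with $2\psi=\partial_\lambda\tilde\phi_\lambda|_0$. The $(0,1)$ part of this equation is the first formula.

The coefficient of $|\lambda|^2$ in $d\tilde\phi_\lambda$ is $2d\phi+d\,\epsilon(u_1,\bar u_1)$. So at the origin
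$$\partial_\lambda\partial_{\bar\lambda}\tilde\phi_\lambda=2\phi+\omega^\flat(X,\bar X)+\mathrm{const}.$$

To first order $\Phi_\lambda=z+\lambda X$, and $X\phi=0$. Hence $\partial_\lambda\tilde\phi_\lambda=(\partial_\lambda\phi_\lambda)\circ\Phi_\lambda$ at $\lambda=0$, which gives the second formula. By a change of centre this equality holds at every $\lambda$. Differentiating it in $\bar\lambda$ at the origin gives
$$\partial_\lambda\partial_{\bar\lambda}\tilde\phi_\lambda=\partial_\lambda\partial_{\bar\lambda}\phi_\lambda+2\bar X\psi .$$
Since $2\bar X\psi=(\omega+\omega^\flat)(X,\bar X)$, the third formula follows. $\Box$

Define a Hermitian matrix and its trace by
$$G^{AB}(\lambda)=(1-|\lambda|^2)\,\langle V^A_\lambda\overline{V^B_\lambda}\rangle,\qquad A(\lambda)=\operatorname{tr}G(\lambda).$$
By (5), $G(\lambda)$ is the matrix $\langle X^A\bar X^B\rangle$ for the solution centred at $\lambda$. Let $P(\lambda,\zeta)=(1-|\lambda|^2)/|\zeta-\lambda|^2$ be the Poisson kernel.

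**Proposition 1.** *There is a measure $E$ on $S^1$, with values in $L^2(M,\mathbf C^2)$, such that*
$$u_\lambda=\int\frac{\lambda}{\zeta-\lambda}\,dE(\zeta),\qquad \langle E^A(S)\overline{E^B(S')}\rangle=\nu^{AB}(S\cap S').$$
*Here $\nu$ is a finite measure with values in real positive semidefinite matrices. Moreover*
$$G(\lambda)=\int P(\lambda,\zeta)^3\,d\nu(\zeta).$$

Proof: Put $U_n=u_n$ and $U_{1-n}=-\bar u_n$ for $n\geq1$. Consider the $\mathbf C^2$-valued forms
$$\Xi_n=U_{n+1}\Omega+U_n\omega+U_{n-1}\bar\Omega,\qquad n\in\mathbf Z.$$
We claim that they are all exact. Since $\Xi_{1-n}=-\bar\Xi_n$, we may assume $n\ge1$.

Suppressing the index $\lambda$ on $u$ and $Z$, we have
$$u^1\Omega_\lambda-dz^1_\lambda\wedge\alpha_\lambda=\tfrac12\,dz^1_\lambda\wedge d(u^1u^2)+\tfrac12\,d\big((u^1)^2\big)\wedge dZ^2 .$$
The right side is exact, and the second component is handled in the same way. Take the coefficient of $\lambda^{n+1}$. For $n=1$, use also $\bar u_1\bar\Omega=d\bar z\wedge\bar\alpha_1$ and $\alpha_1-\bar\alpha_1=d\phi$. Modulo exact forms we obtain
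$$\Xi_1\equiv dz\wedge d\psi+d\bar z\wedge d\phi,\qquad \Xi_n\equiv dz\wedge\alpha_{n+1}+d\bar z\wedge\alpha_n\quad(n\ge2).$$

Thus $\Xi_1$ is exact, and we know that $\alpha_2$ is exact. Suppose that $\alpha_n$ is exact for some $n\geq 2$. Then $[\Xi_n^A]=[dz^A]\wedge[\alpha_{n+1}]$. The $U$'s have mean zero, so this class is orthogonal to $[\bar\Omega]$ and to $[\omega]$, for $A=1,2$. The first condition kills the $(1,0)$ part of $[\alpha_{n+1}]$ and the second kills its $(0,1)$ part. The claim follows by induction.

Now $\int\Xi^A_n\wedge\Xi^B_m=0$ says that
$$\langle U^A_{n+1}U^B_{m-1}\rangle-2\langle U^A_nU^B_m\rangle+\langle U^A_{n-1}U^B_{m+1}\rangle=0 .$$
So $n\mapsto\langle U^A_nU^B_{s-n}\rangle$ is affine for each $s$. If $A=B$ it is symmetric under $n\mapsto s-n$, hence constant. Taking $s=1$ shows that $\|U_n^A\|$ is independent of $n$. All these affine functions are therefore bounded, and so constant.

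It follows that $\langle U^A_n\overline{U^B_m}\rangle=-\langle U^A_nU^B_{1-m}\rangle$ depends only on $n-m$ and is symmetric in $A,B$. The shift $U_n\mapsto U_{n+1}$ thus extends to a unitary operator on the closed span of the $U^A_n$. The spectral theorem gives $U_n=\int\bar\zeta^{\,n}dE$, with $E$ and $\nu$ as stated. Summing geometric series gives the formula for $u_\lambda$, and also
$$\overline{u_\lambda}=-\int\frac{\bar\lambda}{1-\bar\lambda\zeta}\,dE,\qquad V_\lambda=\int\frac{\zeta\,(1-|\lambda|^2)}{(\zeta-\lambda)^2(1-\bar\lambda\zeta)}\,dE .$$
The formula for $G$ follows. $\Box$

## 3 Comparison of Two Metrics

We now compare two solutions in the same class and prove Theorem 1. Primes refer to the second solution. Let
$$\Delta=(1-|\lambda|^2)^2\partial_\lambda\partial_{\bar\lambda},\qquad |\nabla B|^2=(1-|\lambda|^2)^2|\partial_\lambda B|^2$$
be the Laplacian and the squared gradient of the hyperbolic disc. Recall that $\Delta P^3=6P^3$.

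**Proposition 2.** *Let $B(\lambda)=\|\phi_\lambda-\phi'_\lambda\|^2$. There is a function $F\ge0$ on the disc such that*
$$\Delta B=8B+4F+\det(G-G'),\qquad |\nabla B|^2\le16BF .$$

Proof: It suffices to work at $\lambda=0$. Put
$$\delta=\phi-\phi',\qquad Y=X_\delta,\qquad X=\tfrac12(X_\phi+X_{\phi'}),$$
$$\sigma=\omega-\omega',\qquad \kappa=\tfrac12(\omega+\omega'),\qquad \tau=\kappa-\omega^\flat .$$
By (1), $\kappa^2=-2v-\frac14\sigma^2$.

For a 4-form $\beta$ write $I(\beta)=\langle\delta^2\beta/v\rangle$. Let $\eta$ be a closed real $(1,1)$-form and $h$ an imaginary function. Then (4) and Stokes' theorem give
$$\langle\delta\,\eta(Y,\bar X_h)\rangle=\langle\delta\,\eta(X_h,\bar Y)\rangle=\tfrac12\,I(\bar\partial\partial h\wedge\eta). \tag{6}$$

By (4), $\bar\partial(X\delta)=\iota_Y\tau-\iota_X\sigma$. By Lemma 2,
$$\bar\partial(\psi-\psi')=\iota_Y(\omega^\flat+\tfrac12\tau)+\tfrac12\iota_X\sigma .$$
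So the function $\chi=\psi-\psi'+\frac12X\delta$ has mean zero and satisfies
$$\bar\partial\chi=\iota_Y\kappa,\qquad \partial_\lambda(\phi_\lambda-\phi'_\lambda)=2\chi-X\delta .$$
We take $F(0)=\|\chi\|^2$. Since $B=-\langle\delta^2\rangle$ and $\langle\delta\,X\delta\rangle=0$, we have $\partial_\lambda B=-4\langle\delta\chi\rangle$. This proves the inequality.

Next, Lemma 2 gives
$$\Delta B=2\|2\chi-X\delta\|^2+4B+2\big\langle\delta\,\big(\omega(X_\phi,\bar X_\phi)-\omega'(X_{\phi'},\bar X_{\phi'})\big)\big\rangle . \tag{7}$$
For any function $f$ we have $\langle f\,\overline{X\delta}\rangle=\langle\delta\,\bar Xf\rangle$. Writing $R=\langle\delta\,\sigma(X,\bar X)\rangle$ and using (6), we get
$$\langle\chi\,\overline{X\delta}\rangle=\tfrac12I(\tau\wedge\kappa),\qquad \|X\delta\|^2=\tfrac12I(\tau^2)-R .$$
Also
$$\omega(X_\phi,\bar X_\phi)-\omega'(X_{\phi'},\bar X_{\phi'})=\kappa(X,\bar Y)+\kappa(Y,\bar X)+\sigma(X,\bar X)+\tfrac14\sigma(Y,\bar Y).$$
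By (6), the last mean in (7) is therefore $I(\tau\wedge\kappa)+R+\frac18I(\sigma^2)$. On substitution $R$ cancels. Since $\tau^2-2\tau\wedge\kappa=(\omega^\flat)^2-\kappa^2=\frac14\sigma^2$, we obtain
$$\Delta B=8\|\chi\|^2+4B+\tfrac12I(\sigma^2). \tag{8}$$

To evaluate the last term, consider the imaginary 2-form
$$\Theta=\chi\,\Omega+\delta\,\kappa-\bar\chi\,\bar\Omega .$$
The $(2,1)$ part of $d\Theta$ is $\iota_Y\kappa\wedge\Omega+\iota_Y\Omega\wedge\kappa=\iota_Y(\kappa\wedge\Omega)=0$. So $\Theta$ is closed.

Its cohomology class is represented by its average over translations. Integrating by parts, this average is
$$\langle\delta\tau\rangle=\tfrac12\langle\partial\phi\wedge\bar\partial\phi\rangle-\tfrac12\langle\partial\phi'\wedge\bar\partial\phi'\rangle .$$
The square of this constant form is $-\frac12\det(G-G')\,v$. Computing $\int\Theta^2$ pointwise and in cohomology gives
$$-2\|\chi\|^2+2B-\tfrac14I(\sigma^2)=-\tfrac12\det(G-G').$$
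Eliminating $I(\sigma^2)$ from (8) proves the proposition. $\Box$

Write $r=|\lambda|$. The mean of $P^3$ over the circle of radius $r$ is
$$p(r)=\frac{1+4r^2+r^4}{(1-r^2)^2}.$$
We call a non-negative function on the disc *negligible* if its mean over that circle is $o(p(r))$ as $r\to1$.

**Lemma 3.** *Assume $G=G'$. Suppose $B^{3/4}\le h+n$, where $\Delta h=6h$ and $n$ is negligible. Then $B^{3/4}\le h$.*

Proof: For $\varepsilon>0$ let $b=(B+\varepsilon)^{3/4}-\varepsilon^{3/4}$. Then $b\le B^{3/4}$, and Proposition 2 gives
$$\Delta b=\tfrac34(B+\varepsilon)^{-1/4}\Big(\Delta B-\frac{|\nabla B|^2}{4(B+\varepsilon)}\Big)\ge6B(B+\varepsilon)^{-1/4}\ge6b .$$
Let $h_r\ge0$ solve $\Delta h_r=6h_r$ in the disc of radius $r$, with boundary values $\max(b-h,0)$. By the maximum principle, $b-h\le h_r$.

The circular means of $h_r$ form a regular radial solution, so they equal $h_r(0)$ times $p$. The boundary values are at most $n$, so $h_r(0)\to0$ as $r\to1$. By Harnack's inequality $h_r\to0$ pointwise. Hence $b\le h$, and we let $\varepsilon\to0$. $\Box$

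In the coordinates $w$ centred at $\lambda$, the vector $a$ of an element $k\in\Lambda^*$ becomes $(a-\bar\lambda\bar a)/\sqrt{1-r^2}$. Call its length $|k|_\lambda$. Expanding $\phi_\lambda=\sum_k\hat\phi_\lambda(k)e^{ik}$, we have
$$A(\lambda)=\sum_k|k|_\lambda^2\,|\hat\phi_\lambda(k)|^2,\qquad \frac{1-r}{1+r}\,|a|^2\le|k|_\lambda^2\le\frac{1+r}{1-r}\,|a|^2 . \tag{9}$$
If $k$ is null with phase $\zeta$, then $|k|^2_\lambda=|a|^2/P(\lambda,\zeta)$.

**Lemma 4.** *Let $S(\lambda)=\sum|k|_\lambda^{-6}$, summed over the non-zero $k\in\Lambda^*$ that are not null. Then $S$ and $A^{3/4}S^{1/4}$ are negligible.*

Proof: For $\lambda=re^{i\theta}$ and a suitable $\theta_k$,
$$|k|_\lambda^2=|a|^2\,\frac{1+r^2-2r\rho\cos(\theta-\theta_k)}{1-r^2},\qquad \rho=\frac{|(a^1)^2+(a^2)^2|}{|a|^2}\le1 .$$
Here $\rho=1$ exactly when $k$ is null. The circular mean of $|k|_\lambda^{-6}$ is convex and even as a function of $\rho\in[-1,1]$. It is therefore at most its value at $\rho=1$, namely $|a|^{-6}p(r)$. For fixed $\rho<1$ it tends to $0$ as $r\to1$.

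The lattice has rank $4$, so $\sum|a|^{-6}<\infty$. By dominated convergence, $S$ is negligible. By Proposition 1 the circular mean of $A$ is $A(0)p(r)$, and Hölder's inequality gives the second assertion. $\Box$

Now let the second solution be the pull-back of the first by a translation $t$. By uniqueness in Lemma 1, $\phi'_\lambda=\phi_\lambda(\cdot+t)$. Hence $G'=G$, and
$$B(\lambda)=\sum_k|e^{ik(t)}-1|^2\,|\hat\phi_\lambda(k)|^2 . \tag{10}$$
By (9), the terms with $k$ not null contribute at most $4AS^{1/3}$.

**Proof of Theorem 1:** If $t\in H$, the terms of (10) with $k$ null vanish. So $B^{3/4}\le4A^{3/4}S^{1/4}$, which is negligible. Lemma 3 with $h=0$ gives $B(0)=0$, so $t$ preserves the metric.

If $t\notin H$, choose a null $k\in\Lambda^*$ with $e^{ik(t)}\ne1$. Then $t$ does not preserve the solution $\varphi=\cos k$.

Part (a) follows, since $H=M$ exactly when there is no null element. In (b) we have $C\subset H$, so every solution is pulled back from $M/C$. Conversely, for such a function $i\partial\bar\partial\varphi$ has square zero and zero wedge product with $\omega^\flat$, so (1) holds. $\Box$

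## 4 Superpositions of Plane Waves

We first show that the resonant phases, if finite in number, are the only singularities of $u_\lambda$. We then identify the residues.

**Lemma 5.** *If the set $\mathcal R$ of resonant phases is finite, then $\nu$ is supported on $\mathcal R$.*

Proof: Let $\zeta_0\notin\mathcal R$, and let $W$ be a closed neighbourhood of $\mathcal R$ that misses $\zeta_0$. Write $A=A_1+A_2$, where $A_1=\int_WP^3\,d\operatorname{tr}\nu$. Put $Q=\sum_{\zeta\in\mathcal R}P(\cdot,\zeta)^3$.

If $k$ is null with phase $\zeta$, then $|k(t)|^2\le4|t|^2P(\lambda,\zeta)|k|_\lambda^2$. So (10) gives $B\le4|t|^2AQ^{1/3}+4AS^{1/3}$, and therefore
$$B^{3/4}\le4|t|^{3/2}\big(A_1+Q+A_2^{3/4}Q^{1/4}\big)+4A^{3/4}S^{1/4}.$$
Both $A_2$ and $Q$ are $O((1-r)^{-3})$, and at each point at least one of them is $O((1-r)^3)$. Thus $A_2^{3/4}Q^{1/4}=O((1-r)^{-3/2})$, which is negligible. Lemma 3 now gives
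$$B^{3/4}\le4|t|^{3/2}(A_1+Q).$$

Near $\zeta_0$ we have $A_1+Q=O((1-r)^3)$. Divide by $|t|^{3/2}$ and let $t\to0$ along four independent directions. This gives $\sum|a|^2|\hat\phi_\lambda(k)|^2=O((1-r)^4)$ near $\zeta_0$. By (9), $A=O((1-r)^3)$ there.

By Proposition 1, an arc of length $1-r$ near $\zeta_0$ then has mass $O((1-r)^6)$. So $\nu$ vanishes near $\zeta_0$. $\Box$

**Lemma 6.** *For every $\zeta\in S^1$ we have $\det\nu(\{\zeta\})=0$.*

Proof: Apply Proposition 2 with $g^\flat$ as the second solution. It gives
$$\Delta B\ge\det G\ge P(\cdot,\zeta)^6\det\nu(\{\zeta\}).$$
By (9), $B=O(A/(1-r))=O((1-r)^{-4})$. Integrate against a fixed bump function, moved by an isometry to the unit hyperbolic ball centred at $r\zeta$. We get $(1-r)^{-6}\det\nu(\{\zeta\})=O((1-r)^{-4})$, and we let $r\to1$. $\Box$

**Proof of Theorem 2:** Let $\varphi$ solve (1). By Lemma 5, $U_n=\sum_j\bar\zeta_j^{\,n}E_j$ for finitely many distinct $\zeta_j$ and non-zero $E_j$. Each $E_j$ is a linear combination of the $U_n$, so it is smooth and has mean zero.

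By Lemma 6, $E_j$ takes values in the complexification of a real line. Choose $a_j\neq0$ in that complex line with $\bar a_j=\zeta_ja_j$, and let $k_j=\epsilon(a_j,z_{\zeta_j})$ be the corresponding null linear function.

The relation $U_{1-n}=-\bar U_n$ gives $\bar E_j=-\bar\zeta_jE_j$. So $E_j=-i\zeta_j\eta_ja_j$, where $\eta_j$ is a non-constant real function. Thus
$$Z_\lambda=z_\lambda+\sum_j\frac{i\lambda\zeta_j}{\lambda-\zeta_j}\,\eta_ja_j,\qquad d\varphi=\sum_j\eta_j\,dk_j . \tag{11}$$
The second formula comes from $u_1=X_\phi$. Put $s_j=k_j+\sum_lc_{jl}\eta_l$.

Fix $j$ and drop it from the notation. Let $Y_\lambda$ be $Z_\lambda$ with the $j$-th term of the sum removed, so that $s=\epsilon(a,Y_\zeta)$. Then
$$dZ^1_\lambda\wedge dZ^2_\lambda=dY^1_\lambda\wedge dY^2_\lambda+\frac{i\lambda\zeta}{\lambda-\zeta}\,d\eta\wedge d\,\epsilon(a,Y_\lambda). \tag{12}$$
The left side is the polynomial $\Omega_\lambda$. Taking the residue and the value at $\lambda=\zeta$ gives
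$$d\eta\wedge ds=0,\qquad \Omega_\zeta=ds\wedge\beta+d\eta\wedge\gamma .$$
Here $\beta=d\,\epsilon(b,Y_\zeta)$, with $b$ chosen so that $\epsilon(a,b)=1$, and $\gamma=i\zeta^2\,d\,\epsilon(a,\partial_\lambda Y_\lambda)|_{\lambda=\zeta}$. Both are closed 1-forms on $M$. The class of $\gamma$ is a multiple of $[\epsilon(a,d\bar z)]$, so $\gamma\wedge\bar\Omega$ is exact. Since $\Omega_\zeta\wedge\bar\Omega=v$,
$$v=(ds\wedge\beta+d\eta\wedge\gamma)\wedge\bar\Omega. \tag{13}$$

The map $(s,\eta)$ therefore has constant rank one, and it defines a foliation of $M$ by hypersurfaces. Let $L$ be a compact leaf. By the rank theorem, along $L$ we have $ds=x\,\xi$ and $d\eta=y\,\xi$, with constants $x,y$ and a nowhere vanishing conormal form $\xi$. By (13), $(x\beta+y\gamma)\wedge\bar\Omega$ is a volume form on $L$. Hence
$$x\int_L\beta\wedge\bar\Omega\neq0 . \tag{14}$$

Any component of a regular level set of $\eta$ is a compact leaf. By (14) its homology class is non-zero. Since $ds$ vanishes on it, its Poincaré dual has zero product with $[ds]=[dk]$. So $k$ is a real multiple of an element of $\Lambda^*$. Rescale $a$ and $\eta$ so that $k$ is primitive in $\Lambda^*$.

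Now $s$ is a map $M\to\mathbf R/2\pi\mathbf Z$, and all the leaves are compact. By (14), $s$ is a submersion. Its fibres are connected because $k$ is primitive, so $\eta$ is a smooth periodic function of $s$.

By (13), $s$ pushes $v$ forward to a multiple of Lebesgue measure. As $\langle\eta\rangle=0$, we conclude that $\eta=f'(s)$ with $f$ periodic. This proves (3). The differential of the right side of (2) is $\sum_j\eta_j\,dk_j$, so (2) follows from (11).

It remains to show that all the functions (2) are solutions. Given data satisfying (3), put $\eta_j=f_j'(s_j)$, and define $\varphi$ by (2) and $Z_\lambda$ by (11). Then $d\varphi=\sum_j\eta_j\,dk_j$.

Since $d\eta_j\wedge ds_j=0$, formula (12) shows that $dZ^1_\lambda\wedge dZ^2_\lambda$ has no poles. Expanding it at $\lambda=0$ and at $\lambda=\infty$ gives
$$dZ^1_\lambda\wedge dZ^2_\lambda=\Omega+\lambda(\omega^\flat+i\partial\bar\partial\varphi)+\lambda^2\bar\Omega .$$
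The left side has square zero, and the coefficient of $\lambda^2$ in that identity is (1). This half of the proof does not use the finiteness of $\mathcal R$. $\Box$

**Proof of Corollary 1:** The null lines of an indefinite Hermitian form on $H^{1,0}(M)$ form a circle in $\mathbf{CP}^1$. Three points of the circle determine the form up to a real factor.

If two independent elements of $\Lambda^*$ had proportional $(1,0)$ parts, their common kernel would give an elliptic curve in $M$. So three pairwise independent null elements give three distinct points of the circle, and they determine the class up to scale. There are only countably many such triples. Every other class has at most two resonant phases. $\Box$

## 5 Ruled Surfaces

Let $M=\mathbf P(\mathcal E)$, where $\mathcal E$ is a holomorphic bundle of rank 2 over a curve of genus $q\ge2$. Petean [14] constructed an indefinite Kähler–Einstein metric on $M$ when $\mathcal E$ is stable or is a sum of two line bundles of the same degree. The second obstruction below is the Futaki invariant, which Kamada [11] used for scalar-flat indefinite metrics.

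**Theorem 3.** *Suppose $M$ admits an indefinite Kähler–Einstein metric. Then every holomorphic section $C$ of the ruling has $C^2>2-2q$. If $\mathcal E=L_1\oplus L_2$, then $\deg L_1=\deg L_2$.*

Proof: Since $c_1(M)\ne0$, we may rescale so that $\omega$ equals its Ricci form.

Suppose $C^2=-e\le2-2q$, and let $D$ be a fibre. Then $c_1(M)$ is the class of the effective divisor $2C+(e+2-2q)D$. As $\omega$ is indefinite, a partition of unity gives a positive $(1,1)$-form $\sigma$ with $\omega\wedge\sigma<0$ everywhere. By Gauduchon's theorem [8] we may multiply $\sigma$ by a positive function so that $\partial\bar\partial\sigma=0$. By the $\partial\bar\partial$-lemma, $\int\omega\wedge\sigma$ is then $2\pi$ times the $\sigma$-area of the divisor. This area is positive, a contradiction.

Now let $\mathcal E=L_1\oplus L_2$, and let $X$ generate the fibrewise $\mathbf C^*$-action. For a volume form $\mu$ with Ricci form $\rho$, Futaki and Morita [7] proved that $\int(\operatorname{div}_\mu X)\,\rho^2$ is independent of $\mu$. By Bott's residue formula it is a fixed non-zero multiple of
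$$\sum_C\int_C\frac{(w_C+c_1(M))^3}{w_C+c_1(N_C)}=\sum_Cw_C\big(3(2-2q)+2C^2\big).$$
The sum runs over the two fixed sections, and $w_C=\pm1$ is the weight of $X$ on the normal bundle $N_C$. The two sections have opposite weights and opposite self-intersections, so the sum equals $\pm4(\deg L_1-\deg L_2)$.

For $\mu=-\omega^2$ we have $\rho^2=-\mu$, and the integral vanishes by Stokes' theorem. $\Box$

*Remark*: Together with [14], this settles existence for all decomposable bundles. It remains open for indecomposable bundles that are not stable and whose sections all satisfy $C^2>2-2q$.
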